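\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}\newcommand{\Qbar}{\ol{\QQ}}
\newcommand{\calL}{\mathcal L}
\newcommand{\gd}{\mathfrak d}\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}\newcommand{\gP}{\mathfrak P}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

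\begin{document}
\title{CM points on the divisors of Hilbert modular eigenforms.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a totally real field $F\neq\QQ$ and a level. We prove that, outside one
finite set of points of the Hilbert modular variety, no cuspidal Hecke
eigenform of any weight at least two vanishes at a simple CM point, and neither
does any of its Maass--Shimura derivatives. We also obtain a non-vanishing
theorem for Rankin--Selberg central values that is uniform in the weight. Both
results use the recently established zero-free half-plane for Hecke
$L$-functions. Without it, we prove finiteness for CM points with a given CM
field or a given split prime, and we show that on a Hilbert modular surface
only finitely many eigenforms are Borcherds products.
\end{abstract}

\section{Introduction.}
The Andr\'e--Oort conjecture for Hilbert modular varieties is a theorem
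(see~\cite{Ts}), and it implies that a given non-zero Hilbert modular form
vanishes at only finitely many simple CM points. It says nothing about how
these points vary with the form, and for arbitrary forms nothing can be said:
every point is a zero of some form of large weight. In this article we show
that for Hecke eigenforms a single finite set serves for all weights, although
the degrees of their divisors are unbounded.

Let $F$ be a totally real number field of degree $d\geq2$, with ring of
integers~$O$, different~$\gd$, and set of real embeddings~$I$. We fix a
non-zero ideal $\gn$ of~$O$ and an integer $N\geq4$ in~$\gn$. Let $\Gamma$ be
the group of matrices in $\SL_2(F)$ with diagonal entries in $1+NO$, upper
right entry in~$\gd^{-1}$, and lower left entry in~$N\gd$. With $\HH$ the upper
half plane, $X(\CC):=\Gamma\backslash\HH^I$ classifies principally polarized
abelian varieties $A$ of dimension~$d$ with an action of~$O$ and a level
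structure.

By an \emph{eigenform} we mean a normalized cuspidal Hilbert modular form of
level~$U_1(\gn)$ that is an eigenvector of all Hecke operators, for example a
newform. Its weight $k=(k_\tau)_{\tau\in I}$ may be any tuple of integers
$k_\tau\geq2$ of the same parity. We always restrict eigenforms to the
component that belongs to principal polarizations (on the other components
they can vanish identically), and so view them as forms on~$\Gamma$; see
Section~\ref{sec3}. For $r$ in $\ZZ_{\geq0}^I$ we let $\delta^r$ be the
Maass--Shimura operator that raises the weight by~$2r$. Up to non-zero factors,
the numbers $\delta^rf(z)$ are the Taylor coefficients of~$f$ in the bounded
model of $\HH^I$ centered at~$z$.

\begin{defi}
A point $x$ of $X(\CC)$ is a \emph{CM point} if $R_x:=\End_O(A)$ is an order in
a CM quadratic extension $K_x$ of~$F$. Such a point is \emph{simple} if $A$ is
simple, and \emph{split at} a prime number $p$ if $R_x/pR_x\cong\FF_p^{2d}$. It
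is \emph{exceptional} if $\delta^rf$ vanishes at~$x$ for at least one
eigenform~$f$ and at least one~$r$ in~$\ZZ_{\geq0}^I$.
\end{defi}
Our main results are the next two theorems. Here and below, $c$ stands for
positive constants that depend only on $F$ and~$N$, and that may change from
one occurrence to the next.

\begin{thm}\label{thmA}
Only finitely many simple CM points are exceptional.
\end{thm}
\begin{thm}\label{thmB}
For each prime $p\nmid6N$, at most $p^c$ exceptional simple CM points are split
at~$p$. For each CM field $K$, only finitely many exceptional simple CM points
$x$ have $K_x\cong K$.
\end{thm}
The same method gives two further results. We write $\hat F$ for the ring of
finite ad\`eles of~$F$.

\begin{thm}\label{thmC}
Let $K$ be a CM quadratic extension of $F$ of absolute discriminant $D>c$, and
$\{\varphi_\tau\}_{\tau\in I}$ any CM type of~$K$, with $\varphi_\tau$
extending~$\tau$. Let $f$ be an eigenform, $k$ its weight, $\pi$ its unitary
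automorphic representation, and let $r$ be in~$\ZZ_{\geq0}^I$. Consider the
unitary Hecke characters $\chi$ of~$K$ of conductor dividing~$\gn$ and infinity
type $\prod_\tau(\varphi_\tau/|\varphi_\tau|)^{k_\tau+2r_\tau}$ whose
restriction to the id\`eles of $F$ is inverse to the central character
of~$\pi$. Then $L(1/2,\pi\times\chi)\neq0$ for at least
$(\log D)/(c\log\log D)$ of them.
\end{thm}
\begin{thm}\label{thmD}
Suppose that $d=2$. The special curves in the divisor of an eigenform, counted
with their multiplicities, have total degree at most~$c$. Only finitely many
eigenforms have their divisor supported on special curves; in particular, only
finitely many are Borcherds products.
\end{thm}
Theorems~\ref{thmA} and~\ref{thmC} use one result from a recent preprint: the
zero-free half-plane for Hecke $L$-functions of Liu~\cite{Liu}, which extends
that of OpenAI~\cite{OAI} to all number fields. It is stated as
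Theorem~\ref{thmLiu}, and it also follows from the generalized Riemann
hypothesis. Theorems~\ref{thmB} and~\ref{thmD} do not depend on it.

The word ``simple'' cannot be removed from Theorem~\ref{thmA}. For
$F=\QQ(\sqrt2)$ and $\gn=O$ there is an eigenform of weight~$(4,4)$. Its
restriction to a modular curve of level one is a cusp form of weight~$8$, hence
zero. We do not determine the finite set of Theorem~\ref{thmA}, and we leave
the following open.

\begin{question}
Is the set of all exceptional CM points, simple or not, contained in a proper
closed sub-variety of~$X$?
\end{question}

We finish this introduction by comparing with earlier work. Over~$\QQ$,
O'Sullivan and Risager~\cite{OR} showed, by reducing modulo suitable primes,
that the Taylor coefficients of the single form~$\Delta$ at nine CM points
vanish only for trivial reasons, and they speculated that this is so at all CM
points. Michel and Venkatesh~\cite{MV} found a power of~$D$ non-vanishing class
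group twists of a fixed form over~$\QQ$. Over totally real fields, Burungale
and Hida~\cite{BH} and Burungale and Tian~\cite{BT} used Zariski density of CM
points to prove that the number of non-vanishing twists tends to infinity
with~$D$. These papers treat more general local conditions than we do, but the
form and the infinity type are fixed in them. We know of no earlier result of
this kind for Hilbert modular forms that is uniform in the weight.

Our proof has two parts. First, modulo a split prime~$p$, the ordinary zeros of
all eigenforms lie on one hypersurface of degree at most~$p^c$. This rests on
the reduction to weight two of Ash--Stevens~\cite{AS} and Hida~\cite{Hi}.
Second, such a hypersurface contains few reductions of Galois orbits. Here we
use Edixhoven's technique (\cite[\S\S6--8]{E2}, see also~\cite{E1}) of
intersecting a variety repeatedly with its transforms under a correspondence,
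attached to a small split prime, that preserves a Galois orbit. Edixhoven and
Richard~\cite{ER} applied this technique in characteristic~$p$, with Hecke
correspondences prime to~$p$, and canonical lifts at a fixed prime were used by
Moonen~\cite{Mo}. Our correspondences are products of partial Frobenius
morphisms (see for example~\cite{TX}), which come from the different primes
above $p$ itself.

\section{Generalities on Hilbert modular varieties.}\label{sec2}
For the facts in the next two paragraphs we refer to \cite{Ra}, \cite{Ch}
and~\cite{AG}. The scheme $X$ over $\ZZ[1/(N\,\mathrm{disc}\,F)]$ is the fine
moduli scheme of abelian schemes $A$ of dimension $d$ with an action of~$O$, an
$O$-linear principal polarization~$\lambda$, and an $O$-linear embedding
$\eta\colon\mu_N\otimes\gd^{-1}\to A$. It is smooth, with geometrically
irreducible fibers. We fix a projective toroidal compactification~$\ol X$. The
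universal abelian scheme extends to a semi-abelian scheme over~$\ol X$ whose
fibers at the boundary are tori. After adjoining the conjugates of $O$ to the
base, its cotangent space at the origin is a sum of line
bundles~$\omega_\tau$. Forms of weight $k$ on $\Gamma$ are the sections of
$\omega^k:=\bigotimes\omega_\tau^{k_\tau}$, over $X$ or, by Koecher's
principle, over~$\ol X$. They have expansions $\sum a_\xi q^\xi$, with $\xi$ in
$O$ zero or totally positive.

We fix $\nu\geq1$ such that $\calL:=\bigotimes\omega_\tau^{\nu}$ defines a
morphism from $\ol X$ to a projective space~$\PP$ whose image is the minimal
compactification. On each fiber this morphism is an immersion on $X$ and maps
the boundary to a finite set. The degree of an irreducible sub-variety of a
fiber of~$X$ is that of its closure in~$\PP$. The degree of a closed subset is
the sum of the degrees of its irreducible components. All fibers of $X$ have
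the same degree.

From here to the end of Section~\ref{sec5}, $p$ is a prime that does not divide
$6N$ and that splits completely in~$F$. We fix an isomorphism
$\CC\cong\Qbar_p$, and let $\ol\ZZ_p$ be the valuation ring and $\FF$ its
residue field. Each $\tau$ then defines a prime $\gp_\tau$ of~$O$, with
completion~$\ZZ_p$. By the $q$-expansion principle, a form over $\Qbar_p$ has
bounded coefficients, it is defined over $\ol\ZZ_p$ if its coefficients lie in
that ring, and a form over $\FF$ of given weight is determined by its
expansion. We write $X^\circ$ for the ordinary locus of~$X_\FF$, and
$\Gamma(p^n)$ for the kernel of $\Gamma\to\SL_2(O/p^nO)$.

Let $x$ be a CM point that is split at~$p$, with CM type
$\Phi=\{\varphi_\tau\}$. It extends to a point of $X(\ol\ZZ_p)$, whose
reduction we call~$\bar x$. The $2d$ embeddings
$\varphi\colon K_x\to\Qbar_p$ give the $2d$ primes $\gP(\varphi)$ of $R_x$
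above~$p$. The $p$-divisible group $A[\gP(\varphi)^\infty]$ has height one; it
is multiplicative if $\varphi\in\Phi$ and \'etale otherwise. Hence $\bar x$ is
ordinary and $x$ is its canonical lift. In particular, \emph{reduction is
injective on the CM points that are split at~$p$.}

We need the following results of Katz \cite[2.4.5, 2.6.7, 5.1.27]{Ka}. Let $f$
be a form over $\Qbar$ of weight~$k$ and $x$ a CM point. The Gauss--Manin
connection, together with the splitting of the Hodge filtration of $A$ given
by~$K_x$, defines an element of the fiber of $\omega^{k+2r}$ at~$x$. This
element is defined over~$\Qbar$, its formation commutes with Galois
conjugation, and over $\CC$ it is~$\delta^rf(x)$. If $x$ is split at~$p$, then
it is also the value at $x$ of the $p$-adic modular form $\theta^rf$ of weight
$k+2r$ whose expansion is $\sum\xi^ra_\xi q^\xi$, where
$\xi^r=\prod\tau(\xi)^{r_\tau}$. So, for $x$ split at~$p$:
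\begin{equation}\label{eqKatz}
\delta^rf(x)=0\iff\theta^rf(x)=0.
\end{equation}
These constructions are local. They apply as well to forms with an additional
level structure $\Gamma_0(\gp_\tau^n)$, provided that $x$ is equipped with its
connected subgroup $A[\gP(\varphi_\tau)^n]$.

\section{Eigenforms modulo $p$.}\label{sec3}
This section is devoted to the following theorem.

\begin{thm}\label{thmPsi}
There is a non-zero section $\Psi$ of $\calL^w$ over~$\ol X_\FF$, with
$1\leq w\leq p^c$, such that for every eigenform $f$ and every~$r$ the form
$\theta^rf$ is integral and its reduction divides $\Psi$ on~$X^\circ$.
\end{thm}
We first fix normalizations. Let $k_0=\max k_\tau$ and
$m_\tau=(k_0-k_\tau)/2$. A form of weight $k$ and level $U$ is a function $f$
on $\HH^I\times\GL_2(\hat F)/U$, holomorphic in the first variable, such that
$$
f(\gamma z,\gamma h)=\det(\gamma)^{m-1}j(\gamma,z)^kf(z,h)
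$$
for all $\gamma$ in $\GL_2(F)$ of totally positive determinant; here $j$ is the
usual automorphy factor. The group $U_1(\gn)$ consists of the elements of
$\GL_2(\hat O)$ congruent to $\mat{*}{*}{0}{1}$ modulo~$\gn$. From now on $U$
is its subgroup of elements congruent to $\mat{1}{*}{0}{1}$ modulo~$p$. Let
$\partial$ be a finite id\`ele generating~$\gd$. For $f$ of level~$U$ there is
a function $a(\cdot,f)$ on~$\hat F^\times$, supported on integral id\`eles,
with:
$$
f(z,\diag(y\partial^{-1},1))=a_0(y,f)+|y|\sum_{\xi\gg0}\xi^{-m}a(\xi y,f)\,q^\xi,
\qquad q^\xi=e^{2\pi i\,\mathrm{Tr}(\xi z)}.
$$
The classical form attached to $f$ is the one with $y=1$, and $f$ is normalized
if $a(1,f)=1$.

At level $U$ we have the commuting operators $T_v$ and $S_v$ for
$v\nmid\gn p$, the $U_v$ for $v\mid\gn p$, and the right translations
$\langle u\rangle$ by $\diag(u,1)$ for $u$ in $(O\otimes\ZZ_p)^\times$. At
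$\gp_\tau$ we use the uniformizer~$p$, and write $U_\tau$ for~$U_{\gp_\tau}$.
For $y$ integral and $\varpi_v$ the uniformizer at~$v$:
\begin{gather*}
a(y,T_vf)=a(y\varpi_v,f)+\mathrm{N}v\cdot a(y/\varpi_v,S_vf),\\
a(y,U_vf)=a(y\varpi_v,f),\qquad a(y,\langle u\rangle f)=a(yu,f).
\end{gather*}
Let $g$ be a common eigenvector, with system of eigenvalues~$\Lambda$, and let
$y$ be integral with $p$-component $u\cdot(p^{n_\tau})_\tau$. Then:
\begin{equation}\label{eqCoef}
a(y,g)=a(1,g)\,P_y(\Lambda)\,\Lambda(\langle u\rangle)
\prod_\tau\Lambda(U_\tau)^{n_\tau},
\end{equation}
where $P_y$ is a polynomial over $\ZZ$, independent of the weight, in the
eigenvalues away from~$p$. In particular $a(1,g)\neq0$, since otherwise $g$
would be locally constant.

\begin{prop}\label{propTwo}
There is a set of at most $p^c$ forms of parallel weight two on~$\Gamma(p^3)$,
with coefficients in~$\ol\ZZ_p$, with the following property. For every
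eigenform $f$ and every~$r$, the expansion of $\theta^rf$ is integral and has
the same reduction as that of one of these forms.
\end{prop}
\begin{proof}
Let $n\in\{0,1\}$ have the parity of~$d$. Let $B$ be a quaternion algebra over
$F$ that is split at all finite places and at exactly $n$ real places. Let
$B_+^\times$ be its group of elements of totally positive norm, and put
$$
Y:=B_+^\times\backslash(\HH^n\times\GL_2(\hat F)/U).
$$
If $\gamma$ in $B_+^\times$ has a fixed point, then the quotient of $\gamma$ by
its conjugate is a root of unity, in an extension of $F$ of degree at most two,
that is congruent to~$1$ at all primes above~$p$. As $p\geq5$ is unramified
in~$F$, this quotient is~$1$. So $\gamma$ is a unit of $O$ congruent to $1$
modulo~$p$, hence of norm~$1$. Therefore $Y$ is a finite set or a compact
Riemann surface, and
$$
L:=\bigotimes_\tau\left(\mathrm{Sym}^{k_\tau-2}(\ZZ_p^2)\otimes{\det}^{m_\tau}\right)
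$$
defines a local system on it. As $Y$ is a cover of degree at most $p^{3d}$ of a
fixed compact orbifold, we have $\dim H^n(Y,\QQ)\leq p^c$. The operators listed
above act on $H^n(Y,L)$, and so does $p^{-m_\tau}U_\tau$: one lets the matrices
$\mat{p}{*}{0}{1}$ act on the symmetric power only.

Let $f$ be an eigenform of weight~$k$, and $b_\tau$ its eigenvalue for
$p^{-m_\tau}T_{\gp_\tau}$. The eigenvalue of $S_{\gp_\tau}$ has
valuation~$k_0-2$. So the eigenvalues of $p^{-m_\tau}U_\tau$ on the
$p$-stabilizations of~$f$ are the roots of a polynomial
$T^2-b_\tau T+p^{k_\tau-1}u_\tau$, with $u_\tau$ a unit. By the
Jacquet--Langlands correspondence and the Eichler--Shimura isomorphism, the
systems of eigenvalues of all these stabilizations occur in
$H^n(Y,L)\otimes\Qbar_p$. They are therefore integral, and so are
the~$b_\tau$. As $k_\tau\geq2$, we can choose a stabilization, with
system~$\Lambda$, on which each $p^{-m_\tau}U_\tau$ has an eigenvalue congruent
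to~$b_\tau$. The recursion for the coefficients of $f$ shows that, for $\xi$
in~$O$ with $p$-component $u\cdot(p^{n_\tau})_\tau$, the left hand side below
is integral and:
\begin{equation}\label{eqRed}
\xi^{-m}a(\xi,f)\equiv u^{-m}P_\xi(\Lambda)\prod_\tau b_\tau^{n_\tau}.
\end{equation}

The reduction of the system of the chosen stabilization occurs in
$H^n(Y,L)\otimes\FF$, which is contained in $H^n(Y,L\otimes\FF)$. Matrices that
are upper triangular modulo~$p$ act triangularly on the basis
$\bigotimes e_1^{i_\tau}e_2^{k_\tau-2-i_\tau}$ of $L\otimes\FF$. On the graded
piece with index~$i$, the group $U$ acts trivially, $\diag(u,1)$ acts
by~$u^{i+m}$, and $\mat{p}{*}{0}{1}$ at $\gp_\tau$ acts by $1$ if $i_\tau=0$
and by $0$ otherwise. By the long exact sequences, our system occurs in the
cohomology of one graded piece. That cohomology is $H^n(Y,\FF)$, with the
operators at $p$ multiplied by the scalars just given. The integral cohomology
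of $Y$ has no torsion. So the lifting lemma \cite[Lemme~6.11]{DS} gives a
system $\Lambda'$ occurring in $H^n(Y,\Qbar_p)$, congruent to $\Lambda$ away
from~$p$, and such that:
\begin{equation}\label{eqLift}
\Lambda'(\langle u\rangle)\equiv u^{-i-m},\qquad
b_\tau\equiv\Lambda'(U_\tau)\ \text{ if } i_\tau=0,\qquad
b_\tau\equiv0\ \text{ if } i_\tau>0.
\end{equation}

The system $\Lambda'$ belongs to a normalized form $g$ of parallel weight two
and level~$U$. Indeed, Jacquet--Langlands gives a cusp form, unless $n=0$ and
$\Lambda'$ comes from a character $\psi\circ\det$. In that case we use that,
since $d\geq2$, there is a holomorphic Eisenstein series of parallel weight two
and level one with eigenvalues $1+\mathrm{N}v$. The representation generated by
its twist by~$\psi$ has $\psi\circ\det$ as a quotient, and so $\Lambda'$ occurs
in its $U$-invariants. In this case all $\Lambda'(U_\tau)$ are divisible
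by~$p$. We may then add $p-1$ to each $i_\tau$ without
affecting~(\ref{eqLift}), and thus assume that all $i_\tau$ are positive.

From (\ref{eqCoef}), (\ref{eqRed}) and~(\ref{eqLift}) we get
$\xi^{-m}a(\xi,f)\equiv\xi^ia(\xi,g)$ for all $\xi\gg0$ in~$O$. Let
$\rho\colon O/pO\to\ZZ_p$ be the Teichm\"uller lift of $\xi\mapsto\xi^{i+r}$.
Then $\theta^rf$ is congruent to $\sum_{\xi\gg0}\rho(\xi)a(\xi,g)q^\xi$. As
$\rho(0)=0$ when $g$ is not cuspidal, this series is a linear combination of
the $g(z+b)$ with $b$ in $p^{-1}\gd^{-1}$. The form $g$ is invariant
under~$\Gamma(p)$, so these translates are invariant under~$\Gamma(p^3)$. There
are at most $p^c$ possibilities for~$g$, and at most $p^d$ for~$\rho$.
\end{proof}

\begin{lem}\label{lemNorm}
Let $g$ be a form of parallel weight two on a subgroup $\Gamma'$ of index $n$
in~$\Gamma$. Let $s$ be a non-zero section of some $\omega^k$ over $X^\circ$
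whose expansion is the reduction of that of~$g$. Then $s$ divides,
on~$X^\circ$, a non-zero section of $\calL^{2n}$ over $\ol X_\FF$ that depends
only on~$g$.
\end{lem}
\begin{proof}
Write $\prod_{\gamma\in\Gamma'\backslash\Gamma}(T-g|\gamma)=\sum_jG_jT^j$. Then
$G_j$ is a form on $\Gamma$ of parallel weight $2(n-j)$. After multiplying all
$G_j$ by one constant, they are integral and their reductions $\bar G_j$ are
not all zero. Let $j_0$ be minimal with $\bar G_{j_0}\neq0$. The ring of
$q$-expansions over $\FF$ is a domain, so in it we have:
$$
\bar G_{j_0}+\sum_{j>j_0}\bar G_j\,s^{j-j_0}=0.
$$
On the finite \'etale Igusa cover of~$X^\circ$, which classifies embeddings of
$\mu_p\otimes\gd^{-1}$ in~$A$, the $\omega_\tau$ are canonically trivial. So
$s$ and the $\bar G_j$ become functions on it, with the same expansions at the
standard cusp. The relation therefore holds on the connected component to which
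that cusp belongs. This component is \'etale and surjective over~$X^\circ$,
hence $s$ divides $\bar G_{j_0}$ on~$X^\circ$. Finally, $\bar G_{j_0}^{\,\nu}$
divides a non-zero section of~$\calL^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPsi}]
The reduction of $\theta^rf$ is a section of $\omega^{k+2r}$ over~$X^\circ$. It
is not zero, because its coefficient at $\xi=1$ is~$1$. The index of
$\Gamma(p^3)$ in $\Gamma$ is at most~$p^{9d}$. We apply Lemma~\ref{lemNorm} to
each form of Proposition~\ref{propTwo} that is congruent to some~$\theta^rf$,
and let $\Psi$ be the product of the resulting sections.
\end{proof}

\section{Sub-varieties and partial Frobenius morphisms.}\label{sec4}
Let $\kappa\geq1$ be a common multiple of the orders of $(\ZZ/N\ZZ)^\times$ and
of the strict ray class group of $F$ modulo~$N$, chosen independently of~$p$,
and put $Q:=p^\kappa$. Then $Q\equiv1$ modulo~$N$, and each $\gp_\tau^\kappa$
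has a totally positive generator $\varpi_\tau\equiv1$ modulo~$N$. By changing
one of these generators we arrange that $\prod_\tau\varpi_\tau=Q$.

For $(A,\lambda,\eta)$ in characteristic~$p$, let $A'$ be the quotient of $A$
by the $\gp_\tau$-primary part of the kernel of the Frobenius isogeny
$A\to A^{(Q)}$. This subgroup is maximal isotropic in the kernel
of~$\varpi_\tau\lambda$, so $\varpi_\tau\lambda$ descends to a principal
polarization on~$A'$. With the induced level structure, this defines an
endomorphism $t_\tau$ of~$X_{\FF_p}$. The $t_\tau$ commute, and their product
is the $Q$-power Frobenius morphism. Hence they are finite, bijective
on~$X(\FF)$, and preserve~$X^\circ$. We put $t^e:=\prod t_\tau^{e_\tau}$ and
$E:=2^{2^d+2}$. We will prove the following theorem.

\begin{thm}\label{thmFrob}
Let $e$ in $\{0,\ldots,E\}^I$ have pairwise distinct coordinates. Let $S$ be a
subset of $X^\circ(\FF)$ with $t^e(S)\subset S$. Suppose that a non-zero
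section of $\calL^w$ over~$\ol X_\FF$, with $w\geq1$, vanishes on~$S$. Then
$|S|\leq(pw)^c$.
\end{thm}
In the rest of this section all varieties are over~$\FF$. The $t_\tau$ need not
extend to~$\ol X$, but the following suffices. Let $V$ be a normal variety, let
$e$ be in~$\ZZ_{\geq0}^I$, and let $u$ and $u'$ be morphisms from $V$
to~$\ol X$ such that, on a dense open subset, $u$ maps into $X$ and
$u'=t^e\circ u$. Then:
\begin{equation}\label{eqPull}
u'^*\omega_\tau\cong(u^*\omega_\tau)^{\otimes Q^{e_\tau}}.
\end{equation}
To see this, note that the quotient $A\to A'$ above makes sense for
semi-abelian schemes, and that over a normal base a semi-abelian extension is
unique \cite[I.2.7]{FC}. In the factorization $A\to A'\to A^{(Q)}$, the first
map is an isomorphism on the $\sigma$-parts of the cotangent spaces for
$\sigma\neq\tau$, and the second is an isomorphism on the $\tau$-parts.
Iterating gives~(\ref{eqPull}).

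\begin{lem}\label{lemNef}
On $\ol X_\FF$, each $\omega_\tau$ is nef, and $c_1(\omega_\tau)^2$ is
numerically trivial.
\end{lem}
\begin{proof}
This is well known, see~\cite{TX}. Over~$X_\FF$, the $\tau$-part $H_\tau$ of
the first de Rham cohomology is an extension of $\omega_\tau^{-1}$
by~$\omega_\tau$. As $p$ is split, the Verschiebung maps $H_\tau$
onto~$\omega_\tau^p$. Its restriction to $\omega_\tau$ is the partial Hasse
invariant, a section of $\omega_\tau^{p-1}$ that extends to~$\ol X_\FF$ and has
no zeros on the boundary. On its zero locus~$Z_\tau$, the Verschiebung induces
an isomorphism $\omega_\tau^{-1}\to\omega_\tau^p$. So $\omega_\tau$ is torsion
on~$Z_\tau$, and both statements follow.
\end{proof}

\begin{lem}\label{lemCurve}
Let $C$ be a connected smooth projective curve, and $u\colon C\to\ol X_\FF$ a
non-constant morphism whose image meets~$X^\circ$. Then
$\deg u^*\omega_\tau>0$ for every~$\tau$.
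\end{lem}
\begin{proof}
Suppose that $\deg u^*\omega_\tau=0$, and let $C^\circ:=u^{-1}X^\circ$.
By~(\ref{eqPull}), the morphisms $C\to\PP$ that extend the $t_\tau^j\circ u$,
for $j\geq0$, all have the same degree. They are defined over one finite field,
so two of them are equal. As $t_\tau$ is injective on points and $C^\circ$ is
reduced, we get $t_\tau^j\circ u=u$ on $C^\circ$ for some $j\geq1$. Hence the
abelian scheme over $C^\circ$ has an $O$-linear isogeny $\alpha$ to itself
whose kernel is connected, $\gp_\tau$-primary and non-trivial.

Let $y$ be in~$C^\circ(\FF)$. The $p$-divisible group of $A_y$ is a product,
over $\sigma$ in~$I$, of copies of $\mu_{p^\infty}\times\QQ_p/\ZZ_p$. Let
$\alpha$ act on the factor $\sigma$ by $(a_\sigma,b_\sigma)$ in~$\ZZ_p^2$. Then
$b_\tau$ is a unit and $a_\tau$ is not. So $1$ and $\alpha$ are linearly
independent over~$F$. The map $\End_O(A_y)\otimes\QQ_p\to(F\otimes\QQ_p)^2$ is
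injective, so their images are independent over $F\otimes\QQ_p$. This says that
$a_\sigma\neq b_\sigma$ for \emph{all}~$\sigma$.

By Serre--Tate theory, the completion of $X_\FF$ at $u(y)$ is a formal torus
with coordinates~$q_\sigma$, and $\alpha$ deforms only over the subscheme
defined by the equations $q_\sigma^{a_\sigma-b_\sigma}=1$. This subscheme is
finite, and the completion of $C$ at $y$ maps into it. So $u$ is constant, a
contradiction.
\end{proof}

\begin{lem}\label{lemGrow}
Let $e$ be as in Theorem~\ref{thmFrob}, and $W$ a closed irreducible
sub-variety of $X^\circ$ of dimension~$n$, with $0<n<d$. Then
$\deg t^{je}(W)\geq Q^j/\deg W$ for all $j\geq0$.
\end{lem}
\begin{proof}
Put $\ell_\tau:=\nu\,c_1(\omega_\tau)$ and $\ell:=\sum\ell_\tau=c_1(\calL)$.
Let $\ol W$ be the closure of $W$ in~$\ol X_\FF$. For $J\subset I$ with $n$
elements, let $d_J(W)$ be the intersection number of $\ol W$ with
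$\prod_{\tau\in J}\ell_\tau$. By Lemma~\ref{lemNef} these are non-negative
integers, and $\deg W=n!\sum_Jd_J(W)$. Choose $J$ with $d_J(W)>0$, and $\tau$
not in~$J$.

We claim that $d_{J'}(W)>0$ for some $J'$ obtained from $J$ by replacing one
element by~$\tau$. (This is an exchange property of the kind known for volume
polynomials of nef classes~\cite{BrH}.) The intersection of $\ol W$ with $n-1$
general hyperplanes of $\PP$ is an effective one-cycle with a component that
meets~$W$. So Lemmas~\ref{lemNef} and~\ref{lemCurve} give
$\ell_\tau\ell^{n-1}\cdot\ol W>0$. The class
$\beta:=\sum_{\sigma\in J}\ell_\sigma$ is nef, and
$\beta^n\cdot\ol W=n!\,d_J(W)>0$. Hence $\beta$ is big on~$\ol W$, and
$a\beta-\ell$ is effective on $\ol W$ for some $a\geq1$. As $\beta$, $\ell$ and
$\ell_\tau$ are nef, replacing the factors $\ell$ by $a\beta$ one at a time
gives:
$$
a^{n-1}\,\ell_\tau\beta^{n-1}\cdot\ol W\geq\ell_\tau\ell^{n-1}\cdot\ol W>0.
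$$
The left hand side is $a^{n-1}(n-1)!$ times the sum of the $d_{J'}(W)$ in
question. This proves the claim.

The sums $e_J$ and $e_{J'}$ of the coordinates of $e$ over $J$ and $J'$ are
distinct. After interchanging the two sets if necessary, we have $e_J>e_{J'}$.
Put $W':=t^{je}(W)$, and let $\mu$ be the degree of $W\to W'$. We apply
(\ref{eqPull}) and the projection formula on the normalization of the closure
of the graph of $W\to W'$. This gives $\mu\,d_J(W')=Q^{je_J}d_J(W)$, and the
same for~$J'$. In particular $d_{J'}(W')\geq1$. Hence:
$$
\deg W'\geq\frac{d_J(W')}{d_{J'}(W')}
=Q^{j(e_J-e_{J'})}\frac{d_J(W)}{d_{J'}(W)}\geq\frac{Q^j}{\deg W}.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFrob}]
We cut down the dimension by repeated intersections, as in~\cite[\S8]{E2}.
Suppose that $S$ is contained in a closed subset $Z$ of $X^\circ$ of
dimension~$n$, with $0<n<d$, and of degree~$\Delta$. Let $j$ be minimal with
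$Q^j>\Delta^2$, and let $W$ be an $n$-dimensional component of~$Z$. By
Lemma~\ref{lemGrow}, $t^{je}(W)$ has degree greater than~$\Delta$. As it is
irreducible of dimension~$n$, it is not contained in~$Z$. The closure of $Z$ in
$\PP$ is the common zero set of forms of degree~$\Delta$. So there is such a
form $P$ that vanishes on $Z$ but not on~$t^{je}(W)$.

As $t^{je}(S)\subset S\subset Z$, the set $S\cap W$ lies in the zero locus of
$P\circ t^{je}$ on~$W$. This locus is empty or of pure dimension~$n-1$.
By~(\ref{eqPull}) and Lemma~\ref{lemNef}, its degree is at most:
$$
\Delta\Bigl(\sum_\tau Q^{je_\tau}\ell_\tau\Bigr)\ell^{n-1}\cdot\ol W
\leq\Delta\,Q^{jE}\deg W.
$$
We replace each such $W$ by this locus. We obtain a closed subset
containing~$S$, of dimension less than~$n$, and of degree at most
$\Delta^2(Q\Delta^2)^E$.

We start with the zero locus of the given section, whose degree is at
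most~$cw$. After at most $d-1$ steps we reach a finite set of at most $(pw)^c$
points.
\end{proof}

\section{Galois conjugates of CM points.}\label{sec5}
For $x$ a CM point, let $M_x\subset\Qbar$ be the field generated by all images
of~$K_x$. It is Galois over $\QQ$, of degree at most~$2^dd!$. Let $\Omega_x$ be
the orbit of $x$ under $\Gal(\Qbar/M_x)$. All points of $\Omega_x$ have the
same ring $R_x$ and the same CM type. The conjugate of an eigenform by an
element of $\Gal(\Qbar/M_x)$ is again an eigenform~\cite[\S2]{Sh1}. So, by
Katz's results as recalled in Section~\ref{sec2}, \emph{if $x$ is exceptional
then so are all points of~$\Omega_x$.}

\begin{prop}\label{propGal}
Let $x$ be a simple CM point that is split at~$p$. Then there is an $e$ as in
Theorem~\ref{thmFrob} such that the reduction of $\Omega_x$ is stable
under~$t^e$.
\end{prop}
\begin{proof}
Let $\Phi=\{\varphi_\tau\}$ be the CM type, and let $y=(A,\lambda,\eta)$ be
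in~$\Omega_x$. Consider the quotient of $A$ by $A[\gP(\varphi_\tau)^\kappa]$,
with the polarization induced by $\varpi_\tau\lambda$ and the induced level
structure. Its reduction is~$t_\tau(\bar y)$, because that subgroup reduces to
the $\gp_\tau$-primary part of the kernel of Frobenius. The same construction
with the complex conjugate $\bar\varphi_\tau$ gives $t_\tau^{-1}(\bar y)$.
Indeed, the composite of the two isogenies is multiplication by~$\varpi_\tau$,
and $\varpi_\tau\equiv1$ modulo~$N$.

Let $\mathfrak q$ be the prime of $M_x$ given by the embedding in~$\Qbar_p$; it
has degree one. For $g$ in $\Gal(M_x/\QQ)$, the reflex norm of
$g^{-1}\mathfrak q$ is $\mathfrak a:=\prod_{\varphi\in g\Phi}\gP(\varphi)$. Let
$\sigma$ be the $\kappa$th power of a Frobenius element
at~$g^{-1}\mathfrak q$. By the main theorem of complex multiplication
\cite[\S18.6]{Sh2}, there is an $R_x$-linear isogeny $A\to\sigma A$ with
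kernel~$A[\mathfrak a^\kappa]$ that pulls $\sigma\lambda$ back to $Q\lambda$
and that coincides with $\sigma$ on~$A[N]$. Moreover, $\sigma$ acts trivially
on~$\mu_N$. As $Q=\prod\varpi_\tau$, we conclude that:
$$
\ol{\sigma y}=t^{\eps(g)}(\bar y),\qquad
\eps(g)_\tau:=\begin{cases}1&\text{if $\varphi_\tau\in g\Phi$,}\\
-1&\text{otherwise.}\end{cases}
$$
So the reduction of $\Omega_x$ is stable under all~$t^{\eps(g)}$. Note that
$\eps(1)=(1,\ldots,1)$.

As $A$ is simple, $\Phi$ is primitive. This means that for any two distinct
embeddings of $K_x$ there is a $g$ such that exactly one of them lies
in~$g\Phi$ (see \cite[\S8.2]{Sh2}). Hence for $\tau\neq\tau'$ there is a $g$
with $\eps(g)_\tau\neq\eps(g)_{\tau'}$. Let $\eps^{(1)},\ldots,\eps^{(s)}$ be
the distinct vectors~$\eps(g)$; we have $s\leq2^d$. Then
$$
e:=\sum_{j=1}^s2^j\bigl(\eps^{(j)}+\eps(1)\bigr)
$$
has its coordinates in $\{0,\ldots,E\}$. They are pairwise distinct because
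their binary digits differ.
\end{proof}

\section{Small split primes.}\label{sec6}
We use the main theorem of~\cite{Liu} in the following weak form.

\begin{thm}\label{thmLiu}
For every number field $F'$ there is a $\beta<1$ such that no $L$-function of a
Hecke character of finite order of $F'$ has a zero of real part greater
than~$\beta$.
\end{thm}

\begin{prop}\label{propPrime}
Let $R$ be an order in a CM quadratic extension $K$ of~$F$, and
$D:=|\mathrm{disc}\,R|$. Let $p$ be the least prime not dividing $6N$ with
$R/pR\cong\FF_p^{2d}$. Then:
\begin{enumerate}
\item $p\leq c_K\log D$, with $c_K$ depending only on $K$ and~$N$;
\item $p\leq c(\log D)^c$.
\end{enumerate}
Only the second statement uses Theorem~\ref{thmLiu}.
\end{prop}
\begin{proof}
Let $M$ and $F'$ be the Galois closures of $K$ and $F$ over~$\QQ$. It suffices
to find a prime that splits completely in $M$ and does not divide~$6ND$. By
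Chebotarev's theorem, the sum of $\log p$ over the completely split $p\leq y$
is asymptotic to $y/[M:\QQ]$. It exceeds $\log(6ND)$ for $y=c_K\log D$, which
proves the first statement.

The extension $M/F'$ is a composite of quadratic extensions. So the zeta
function of $M$ is a product of Hecke $L$-functions of~$F'$, and has no zero of
real part greater than~$\beta$. We may assume that $\beta\geq1/2$. We also have
$\log|\mathrm{disc}\,M|\leq c\log D$. The explicit formula (see the proof of
\cite[Thm.~5.15]{IK}, with $\beta$ in place of~$1/2$) gives:
$$
\sum_{\mathrm{N}\mathfrak q^j\leq y}\log\mathrm{N}\mathfrak q
=y+O\bigl(y^\beta\log y\,\log(yD)\bigr),
$$
where $\mathfrak q$ ranges over the primes of~$M$ and the implied constant
depends only on~$F$. The terms with $j>1$, with $\mathfrak q$ of degree greater
than one, or with $\mathfrak q$ dividing~$6ND$, contribute
$O(y^{1/2}\log y+\log(6ND))$. So for $y=c(\log D)^{2/(1-\beta)}$ some other
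term is present.
\end{proof}

\section{Special curves.}\label{sec7}
Here we prove Theorem~\ref{thmD}, for which Section~\ref{sec3} and a single
prime are enough. So let $d=2$, and fix one prime $p\nmid6N$ that is split
in~$F$.

The special curves are the components of the Hirzebruch--Zagier curves. Over
the geometric generic point of such a curve~$C$, the endomorphism algebra of
$A$ is a quaternion algebra over $\QQ$ containing~$F$ (see
\cite[Ch.~IX]{vdG}). By the Skolem--Noether theorem, $A$ has an isogeny to
itself that is semi-linear for the conjugation of~$F$. This isogeny specializes
to all geometric points of the closure of $C$ in $X$ over~$\ol\ZZ_p$. At these
points the two groups $A[\gp_\tau^\infty]$ are therefore isogenous. So the
reduction of $C$ meets the non-ordinary locus only in the intersection of the
two divisors $Z_\tau$ from the proof of Lemma~\ref{lemNef}. That intersection
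is finite, as it is complete and $\calL$ is both ample and torsion on it.

Let $f$ be an eigenform and $Z$ the special part of its divisor on~$X_\CC$. We
work over the ring of integers of a finite extension of $\QQ_p$ over which $f$
and the components of $Z$ are defined. The reduction $\bar f$ is not zero, so
the special fiber $Z_\FF$ of the closure of $Z$ satisfies
$Z_\FF\leq\mathrm{div}\bar f$. We have just seen that all components of $Z_\FF$
meet~$X^\circ$. Hence Theorem~\ref{thmPsi} gives
$Z_\FF\leq\mathrm{div}\,\Psi$. The boundary of the minimal compactification is
finite in each fiber, so $\deg Z=\deg Z_\FF\leq cw$. This bound does not depend
on~$f$.

The boundary curves of $\ol X$ have degree zero for~$\calL$. So the whole
divisor of $f$ on $X_\CC$ has degree $\nu(k_1+k_2)(\omega_1\cdot\omega_2)$, and
$\omega_1\cdot\omega_2>0$. If this divisor equals~$Z$, then the weight is
bounded. As each weight has finitely many eigenforms, Theorem~\ref{thmD} is
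proved.

\section{Proof of the finiteness theorems.}\label{sec8}
Let $p\nmid6N$ be prime. If $p$ does not split completely in~$F$, then no CM
point is split at~$p$; so we assume that it does. Let $\Sigma_p$ be the set of
exceptional simple CM points that are split at~$p$. By Section~\ref{sec5} it is
a union of orbits~$\Omega_x$. By (\ref{eqKatz}) and Theorem~\ref{thmPsi}, the
section $\Psi$ vanishes on the reduction of~$\Sigma_p$.

For $e$ as in Theorem~\ref{thmFrob}, let $S_e$ be the union of those reductions
of orbits in $\Sigma_p$ that are stable under~$t^e$. That theorem gives
$|S_e|\leq p^c$. By Proposition~\ref{propGal} the sets $S_e$ cover the
reduction of~$\Sigma_p$, and there are at most $(E+1)^d$ of them. As reduction
is injective on~$\Sigma_p$, we get $|\Sigma_p|\leq p^c$. This is the first
statement of Theorem~\ref{thmB}.

Now let $x$ be any exceptional simple CM point, $D:=|\mathrm{disc}\,R_x|$, and
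$p$ the least prime not dividing $6N$ at which $x$ is split. Tsimerman
\cite[\S5]{Ts} proved that, for a principally polarized CM abelian variety of
given dimension, the discriminant of the center of its endomorphism ring is
bounded by a constant times a fixed power of the size of its Galois orbit. As
$A$ is simple, this center is~$R_x$. As $[M_x:\QQ]$ is bounded and
$\Omega_x\subset\Sigma_p$, we find:
$$
D\leq c\,|\Omega_x|^c\leq p^c.
$$
Together with the second statement of Proposition~\ref{propPrime}, this
bounds~$D$, and then~$p$. So $x$ lies in one of finitely many finite
sets~$\Sigma_p$, and Theorem~\ref{thmA} is proved. The same argument with the
first statement of Proposition~\ref{propPrime} gives the second statement of
Theorem~\ref{thmB}.

\section{Central values.}\label{sec9}
It remains to prove Theorem~\ref{thmC}. Let $p$ be the prime of
Proposition~\ref{propPrime} for $R=O_K$, and fix one $\tau$ in~$I$. Choose
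$\zeta$ in $K$ such that $z:=(\varphi_\sigma(\zeta))_\sigma$ lies in~$\HH^I$.
The basis $(\zeta,1)$ gives an embedding of $K$ in $\mathrm{M}_2(F)$ such that
$K^\times$ fixes $z$ and $j(\alpha,z)=(\varphi_\sigma(\alpha))_\sigma$. Choose
$h$ in $\GL_2(\hat F)$ such that $h^{-1}\hat O_Kh$ is contained in
$\mathrm{M}_2(\hat O)$ and is diagonal at~$\gp_\tau$.

The points $(z,yh)$, with $y$ in~$\hat K^\times$, correspond to abelian
varieties with complex multiplication by $O_K$ of the given type. Their
$\Gamma_0(\gp_\tau^n)$-structures are stable under~$O_K$. After multiplying $h$
by the Weyl element at $\gp_\tau$ if necessary, these structures are the
subgroups $A[\gP(\varphi_\tau)^n]$.

Let $\Omega$ be the set of points of $X(\CC)$ whose image in the ad\'elic
variety of level $U_1(\gn)$ is one of the~$(z,yh)$. As $D$ is large, $K/F$ is
ramified at a finite prime. So the norm map from the class group of $K$ to the
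strict class group of $F$ is surjective. The classes of $y$ for which $(z,yh)$
lies on our component form one fiber of this map, and distinct classes give
distinct points. By the Brauer--Siegel theorem, and because the regulators of
$K$ and $F$ agree up to a bounded factor, we get $|\Omega|\geq D^{1/3}$. The
set $\Omega$ is stable under the quotients by the
$A[\gP(\varphi_\sigma)^\kappa]$, so its reduction is stable under
every~$t_\sigma$.

The function $P(y):=\delta^rf(z,yh)$ on $\hat K^\times$ is invariant under the
units of $\hat O_K$ congruent to $1$ modulo~$\gn$, and it transforms by a
character under~$K^\times\hat F^\times$. So it is a linear combination, with
non-zero coefficients, of a finite number $s\geq0$ of distinct characters.
After unitary normalization, their inverses are the finite parts of characters
$\chi$ as in the theorem, and the toric period of $\pi$ against each of these
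$\chi$ is not zero. By Waldspurger's theorem (\cite{Wa},
\cite[Thm.~1.4]{YZZ}), a non-zero toric period implies
$L(1/2,\pi\times\chi)\neq0$. So it suffices to bound $s$ from below.

Let $y_0$ be the id\`ele of $K$ above $\gp_\tau$ with
$h^{-1}y_0h=\diag(\varpi_\tau^{-1},1)$ at~$\gp_\tau$. The $s+1$ functions
$y\mapsto P(yy_0^j)$, with $0\leq j\leq s$, are linearly dependent. On our
component, the right translate of $f$ by $h^{-1}y_0^jh$ is a non-zero multiple
of~$f(\varpi_\tau^jz)$. Hence there is a non-trivial linear combination $f'$ of
the forms $f(\varpi_\tau^jz)$ such that $\delta^rf'$ vanishes at all points
of~$\Omega$, each taken with its connected subgroup. By~(\ref{eqKatz}), the
$p$-adic form
$$
\theta^rf'=\sum_{j=0}^sb_j\,(\theta^rf)(q^{\varpi_\tau^j})
$$
vanishes on~$\Omega$. We scale $f'$ so that the $b_j$ lie in $\ol\ZZ_p$ and one
of them is a unit. If $j$ is the least index with $b_j$ a unit, then the
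coefficient of $\theta^rf'$ at $\xi=\varpi_\tau^j$ is a unit. So the reduction
of $\theta^rf'$ is not zero.

Let $g$ be the form that Proposition~\ref{propTwo} attaches to $f$ and~$r$.
Then $\theta^rf'$ is congruent to $\sum_jb_j\,g(\varpi_\tau^jz)$, a form of
parallel weight two on $\Gamma(p^{3+\kappa s})$. By Lemma~\ref{lemNorm}, a
non-zero section of $\calL^w$ with $w\leq p^{c(s+1)}$ vanishes on the reduction
of~$\Omega$. Theorem~\ref{thmFrob}, applied with any admissible~$e$, gives:
$$
D^{1/3}\leq|\Omega|\leq p^{c(s+1)}.
$$
As $p\leq c(\log D)^c$ and $D$ is large, we conclude that
$s\geq(\log D)/(c\log\log D)$. This proves Theorem~\ref{thmC}.

\end{document}
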